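\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cv}{\mathfrak{c}_v}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\Vert #1\Vert}

\title{Justification of two-phase averaged systems for ideal gases\\ with arbitrary heat conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We homogenize a one-dimensional mixture of two viscous ideal gases whose heat conductivities may vanish or depend on the oscillation parameter. For large data, measurable coefficients and any time interval, we prove that the density and the temperature stay between two positive constants that do not depend on the conductivity. We then show that one number, computed from the initial arrangement of the phases and their conductivities, selects the averaged system. The one-temperature Baer--Nunziato system, justified by Gonin-{}-Joubert for fixed positive conductivities, is valid when this number tends to zero. The two-temperature system is valid when it tends to its maximal value. Both conditions are necessary. For layers of thickness $\ep$, the threshold is $\min(\kappa_+,\kappa_-)\sim\ep^2$. When the two conductivities are comparable, we also describe all the remaining limits.
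\end{abstract}

\section{Introduction}
We study oscillating solutions of the Navier--Stokes equations for an ideal gas on $\T=\R/\mathbb Z$,
\begin{equation}\label{NS}
\left\{\begin{aligned}
\partial_t\rho+\partial_x(\rho u)&=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2)&=\partial_x\sigma,\qquad \sigma=\mu\partial_xu-R\rho\theta,\\
\partial_t(\cv\rho\theta)+\partial_x(\cv\rho\theta u)&=\sigma\partial_xu+\partial_x(\kappa\partial_x\theta).
\end{aligned}\right.
\end{equation}
Here $\rho$, $u$, $\theta$ and $\sigma$ are the density, the velocity, the temperature and the Cauchy stress. The viscosity $\mu$, the gas constant $R$, the specific heat $\cv$ and the conductivity $\kappa$ are transported by $u$. A \emph{mesoscopic mixture} of two gases $+$ and $-$ is described by a transported color function $c\in\{0,1\}$, with $\mu=\mu(c)=c\mu_++(1-c)\mu_-$ and similarly for $R,\cv,\kappa$.

As the layers become thin, one expects a \emph{macroscopic mixture} with volume fractions $\alpha_\pm$, densities $\rho_\pm$ and pressures $p_\pm=R_\pm\rho_\pm\theta_\pm$, governed by
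\begin{equation}\label{BN}
\left\{\begin{aligned}
\partial_t\alpha_\pm+\partial_x(\alpha_\pm u)&=\frac{\alpha_\pm}{\mu_\pm}(\sigma+p_\pm),&\alpha_++\alpha_-&=1,\\
\partial_t(\alpha_\pm\rho_\pm)+\partial_x(\alpha_\pm\rho_\pm u)&=0,\\
\partial_t(\rho u)+\partial_x(\rho u^2)&=\partial_x\sigma,&\rho&=\alpha_+\rho_++\alpha_-\rho_-.
\end{aligned}\right.
\end{equation}
Adding the two equations of the first line expresses $\sigma$ in terms of $\partial_xu$ and $p_\pm$. Two closures have been derived. Let $\mathfrak c_\pm=\alpha_\pm\rho_\pm\mathfrak c_{v,\pm}$ and $\mathfrak c=\mathfrak c_++\mathfrak c_-$. In the \emph{one-temperature system}, $\theta_\pm=\theta$ and
\begin{equation}\label{T1}
\partial_t(\mathfrak c\theta)+\partial_x(\mathfrak c\theta u)=\sigma\partial_xu+\partial_x(\kappa_{\rm eff}\partial_x\theta),\qquad
\kappa_{\rm eff}=\Big(\frac{\alpha_+}{\kappa_+}+\frac{\alpha_-}{\kappa_-}\Big)^{-1},
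\end{equation}
where we set $\kappa_{\rm eff}=0$ if $\min\kappa_\pm=0$. In the \emph{two-temperature system},
\begin{equation}\label{T2}
\partial_t(\mathfrak c_\pm\theta_\pm)+\partial_x(\mathfrak c_\pm\theta_\pm u)=\frac{\alpha_\pm}{\mu_\pm}\,\sigma(\sigma+p_\pm).
\end{equation}

Global solvability of \eqref{NS} for a single gas goes back to Kazhikhov and Shelukhin \cite{KS}. Amosov and Zlotnik \cite{AZ} justified two-scale averaged equations in Lagrangian variables, for rough data and oscillating coefficients. For oscillating data and constant coefficients, Zlotnik \cite{Zl} recently obtained an error of order $\ep$. Hillairet \cite{Hi} derived a one-temperature Baer--Nunziato system for short times. Gonin-{}-Joubert \cite{GJ1} justified \eqref{BN}--\eqref{T1} on any time interval, up to a subsequence, for initial velocities bounded in $W^{1,3}$ and temperatures bounded in $H^1$. In all these works the conductivities are fixed and positive. In the global results this is used from the start: the entropy dissipation gives a bound on $\int_0^T\nm\theta_\infty$, which degenerates with $\min\kappa_\pm$.

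At the other end, Bresch, Burtea, Gonin-{}-Joubert and Lagouti\`ere \cite{BBGL} justified \eqref{BN}, \eqref{T2} for $\kappa_+=\kappa_-=0$, building on the stress estimates of Li \cite{Li}. For a single gas with constant coefficients, bounds that survive the limit $\kappa\to0$ were obtained in \cite{GJ2}. For a mixture, the equation for $\sigma$ contains $\partial_x(\kappa\partial_x\theta)$ with an oscillating factor, and this term cannot be integrated by parts (see \cite[Section 3.2]{GJ1}).

Our aim is to remove every restriction on the size of the conductivities from the estimates of \cite{GJ1}, and to deduce exactly when each of the two averaged systems is valid. The main work is the a priori estimate, in which we do not use the entropy.

\section{Main results}
We say that the initial conductivity is \emph{admissible} if it is bounded, and if there is a set $\Omega$ such that $\kappa=0$ outside $\Omega$ and $\operatorname{ess\,inf}_\Omega\kappa>0$. Here $\Omega$ is the interior of a finite union of closed intervals, possibly $\T$ or $\varnothing$. These bounds are only qualitative.

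\begin{definition}\label{def}
A \emph{solution} of \eqref{NS} on $[0,T]$ is a distributional solution such that $\rho,\theta$ lie between two positive constants, $u\in L^2(0,T;W^{1,\infty})$, and $\theta(t,\Phi(t,y))\in L^2(0,T;H^1(\Omega))$, where $\Phi$ is the flow of $u$. The heat flux is zero outside $\Phi(t,\Omega)$.

Solutions of the averaged systems are required to have $0\le\alpha_\pm\le1$, $\rho_\pm,\theta_\pm$ between two positive constants, $u\in L^2(0,T;W^{1,\infty})$ and, in \eqref{T1} with $\min\kappa_\pm>0$, $\theta\in L^2(0,T;H^1)$. We disregard the values of $\rho_\pm,\theta_\pm$ on $\{\alpha_\pm=0\}$.
\end{definition}

The flow is bi-Lipschitz, so we may use the initial position $y$ as space variable. We keep the same letters for the unknowns and put $v=\partial_y\Phi=\rho_0/\rho$. The coefficients become functions of $y$ alone, and \eqref{NS} is equivalent to
\begin{equation}\label{L}
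v_t=u_y=m\sigma+b\theta,\qquad \rho_0u_t=\sigma_y,\qquad a\theta_t=f+(k\theta_y)_y,\qquad v(0)=1,
\end{equation}
where
\[
a=\cv\rho_0,\qquad b=\frac{R\rho_0}{\mu},\qquad m=\frac v\mu,\qquad k=\frac\kappa v,\qquad f=\sigma v_t=m\sigma^2+b\theta\sigma.
\]

\begin{theorem}\label{thm:bounds}
Let $K\ge1$ and $T>0$. Assume that $\rho_0,\theta_0$ and the initial values of $\mu,R,\cv$ are measurable with values in $[K^{-1},K]$, that $\nm{u_0}_{H^1}\le K$, and that $\kappa$ is admissible. Then \eqref{NS} has a unique solution. There is a constant $C=C(K,T)$, \emph{independent of $\kappa$}, such that, in the variables of \eqref{L},
\begin{gather}
C^{-1}\le\rho,\,v,\,\theta\le C,\qquad
\int_0^T\Big(\nm\sigma_\infty^2+\nm{u_y}_\infty^2+\nm\sigma_2^4+\int\kappa\theta_y^2\Big)dt\le C,\label{B1}\\
\sup_{t\le T}\,t\int(\sigma^2+\kappa\theta_y^2)+\int_0^Tt\,\big(\nm{\sigma_y}_2^2+\nm{\theta_t}_2^2+\nm{(k\theta_y)_y}_2^2\big)\,dt\le C.\label{B2}
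\end{gather}
\end{theorem}

We now fix the positive constants $\mu_\pm,R_\pm,\mathfrak c_{v,\pm}$ and let the conductivities depend on $\ep$. For a pair $g_\pm$ of functions, we write
\[
[g]=c_0^\ep g_++(1-c_0^\ep)g_-,\qquad \av g=\alpha_0g_++(1-\alpha_0)g_-.
\]
Our assumptions are the following.
\begin{itemize}
\item[(H1)] $c_0^\ep\in\{0,1\}$ and $c_0^\ep\rightharpoonup\alpha_0$ weakly-$\star$ in $L^\infty$, while $u_0^\ep\rightharpoonup u_0$ in $H^1$.
\item[(H2)] $\rho_0^\ep=[\rho_0^\ep]$ and $\theta_0^\ep=[\theta_0^\ep]$, where $\rho_{0,\pm}^\ep,\theta_{0,\pm}^\ep$ take values in $[K^{-1},K]$ and converge in $L^2$ to $\rho_{0,\pm},\theta_{0,\pm}$.
\item[(H3)] $\kappa_\pm^\ep\ge0$, $\kappa_\pm^\ep\to\kappa_\pm\in[0,\infty)$, and $\kappa^\ep=[\kappa^\ep]$ is admissible.
\end{itemize}
Admissibility is a restriction (finitely many layers) only when exactly one of $\kappa_\pm^\ep$ is zero. We put $a_\pm=\mathfrak c_{v,\pm}\rho_{0,\pm}$ and $b_\pm=R_\pm\rho_{0,\pm}/\mu_\pm$. The number that selects the limit is
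\begin{equation}\label{d}
d_\ep=\sup\Big\{\int(c_0^\ep-\alpha_0)\varphi\ :\ \varphi\in H^1(\T),\ \int\varphi^2+\kappa^\ep\varphi_y^2\le1\Big\}.
\end{equation}
Note that $d_\ep\le\nm{c_0^\ep-\alpha_0}_2\to d_{\max}:=(\int\alpha_0(1-\alpha_0))^{1/2}$. We say that the mesoscopic solutions \emph{converge} to $(\alpha_\pm,\rho_\pm,\theta_\pm,u)$ if, in Eulerian variables, $c^\ep\rightharpoonup\alpha_+$ and
\[
u^\ep-u,\quad \sigma^\ep-\sigma,\quad \rho^\ep-c^\ep\rho_+-(1-c^\ep)\rho_-,\quad \theta^\ep-c^\ep\theta_+-(1-c^\ep)\theta_-
\]
tend to $0$ in $L^2((0,T)\times\T)$.

\begin{theorem}\label{thm:main}
Let $T>0$ and assume {\rm(H1)--(H3)}. Except in {\rm(i)} with $\min\kappa_\pm>0$, assume also that $0<\alpha_0<1$ a.e.
\begin{enumerate}
\item[\rm(i)] If $d_\ep\to0$, the whole sequence converges to the unique solution of the one-temperature system \eqref{BN}--\eqref{T1} with data $\alpha_0,\rho_{0,\pm},u_0$ and $\theta(0)=\av{a\theta_0}/\av a$.
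\item[\rm(ii)] If $d_\ep\to d_{\max}$, the whole sequence converges to the unique solution of the two-temperature system \eqref{BN}, \eqref{T2} with data $\alpha_0,\rho_{0,\pm},u_0,\theta_{0,\pm}$.
\item[\rm(iii)] The converses of {\rm(i)} and {\rm(ii)} hold in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $\theta_{0,+}\ne\theta_{0,-}$ a.e.;
\item[\rm(b)] $u_0=0$, the functions $\alpha_0,\rho_{0,\pm}$ and $\theta_{0,+}=\theta_{0,-}$ are constant, and $R_+\rho_{0,+}\ne R_-\rho_{0,-}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

If $\min\kappa_\pm>0$, then $d_\ep\to0$ by Rellich's theorem, so (i) contains the homogenization theorem of \cite{GJ1}. The case $\kappa_\pm^\ep=0$ of (ii) is the setting of \cite{BBGL}. Part (ii) also covers a conducting gas mixed with an insulating one. Case (b) shows that the conditions are sharp even for constant macroscopic data with a single initial temperature.

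\begin{cor}\label{cor}
Let $1/\ep$ be an integer and let $\alpha_0$ be bounded away from $0$ and $1$. Suppose that in each cell $I=[j\ep,(j+1)\ep)$ the gas $+$ fills the left part, of length $\int_I\alpha_0$. Then
\[
d_\ep\to0\iff\ep^{-2}\min\kappa_\pm^\ep\to\infty,\qquad d_\ep\to d_{\max}\iff\ep^{-2}\min\kappa_\pm^\ep\to0.
\]
\end{cor}

It remains to say what happens between the two regimes. We do this for comparable conductivities and any arrangement of the phases. Let $\mathcal X$ be the set of measurable functions $\chi:\R\to[0,1]$, which is compact and metrizable for the weak-$\star$ topology. Put $\av g_\chi=\chi g_++(1-\chi)g_-$.

\begin{theorem}\label{thm:inter}
Assume {\rm(H1)--(H3)}, and that $\kappa_\pm^\ep/\ell_\ep^2\to\lambda_\pm\in(0,\infty)$ for some $\ell_\ep\to0$. Along a subsequence, the maps $y\mapsto c_0^\ep(y+\ell_\ep\,\cdot)\in\mathcal X$ generate a Young measure $(\nu_y)$, the Lagrangian unknowns $u^\ep,\sigma^\ep$ converge in $L^2$ to some $u,\sigma$, and the following holds.

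For a.e.\ $y$ and $\nu_y$-a.e.\ $\chi$, freeze $\sigma,a_\pm,b_\pm,\theta_{0,\pm}$ at $y$. The problem on $(0,T)\times\R$
\begin{equation}\label{cell}
\partial_tV_\pm=\frac{\sigma V_\pm}{\mu_\pm}+b_\pm\Theta,\qquad
\av a_\chi\partial_t\Theta=\sigma\partial_t\av V_\chi+\partial_\xi\Big(\frac{\partial_\xi\Theta}{\av{V/\lambda}_\chi}\Big),
\end{equation}
with $V_\pm(0)=1$ and $\Theta(0)=\av{a\theta_0}_\chi/\av a_\chi$, has a unique bounded positive solution such that $\sup_j\int_0^T\!\int_j^{j+1}|\partial_\xi\Theta|^2<\infty$. For every continuous $\beta$,
\begin{equation}\label{young}
\beta(c_0^\ep,v^\ep,\theta^\ep)\rightharpoonup\int_{\mathcal X}\int_0^1\big(\chi\,\beta(1,V_+,\Theta)+(1-\chi)\beta(0,V_-,\Theta)\big)\,d\xi\,d\nu_y(\chi).
\end{equation}
The system is closed by $\av{\rho_0}u_t=\sigma_y$ and $u_y=\partial_t\int_{\mathcal X}\int_0^1\av V_\chi\,d\xi\,d\nu_y$.
\end{theorem}

Young measures on rescaled patterns are borrowed from Alberti and M\"uller \cite{AM}. The scaling $\kappa\sim\ep^2$ is familiar from double porosity models \cite{ADH}.

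Let us mention what is not proved. The constants in Theorem \ref{thm:bounds} depend on $T$, and we give no rate of convergence. If $d_\ep$ has an intermediate limit and the ratio of the conductivities degenerates, we do not identify the limit.

Section \ref{sec:est} contains the estimates of Theorem \ref{thm:bounds}. Section \ref{sec:hom} proves the other three results. Existence and uniqueness are treated in Appendix \ref{app}.

\section{A priori estimates}\label{sec:est}
Up to Proposition \ref{prop:bounds}, the data and the coefficients are smooth, $\kappa>0$, and $(v,u,\theta)$ is a smooth solution of \eqref{L} on $[0,T]$. Constants $C$ depend only on $K$ and on an upper bound for $T$. Integrals without limits are taken over $\T$. We set
\begin{gather*}
S=\int_0^t\sigma\,ds,\qquad \Sigma=\nm\sigma_\infty,\qquad \Lambda=1+\Sigma+\int m\sigma^2,\qquad F=\int\frac{k\theta_y^2}{\theta},\\
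X(t)=2+\nm\Lambda_{L^2(0,t)},\qquad G(t)=2+\int_0^tF,\qquad J(t)=2+\max_{[0,t]\times\T}|\ln\theta|.
\end{gather*}
We often use the inequality $\nm\psi_\infty^2\le C\nm\psi_2\nm\psi_{H^1}$.

\subsection{Classical estimates}
The first proposition comes from the method of \cite{KS}; see also \cite[Section 3.1]{GJ1}.

\begin{prop}\label{prop:class}
We have $\int v=1$, $\nm\theta_1+\nm u_2+\nm S_\infty\le C$ and $\theta\ge C^{-1}$. For $s\le t$,
\begin{gather}
C^{-1}\Big(v(s)+\int_s^t\theta\Big)\le v(t)\le C\Big(v(s)+\int_s^t\theta\Big),\label{mono}\\
|v(t)-v(s)|\le Cv(s)\int_s^t|\sigma|+C\int_s^t\theta.\label{diffv}
\end{gather}
In particular $v\ge C^{-1}$, $m(s)\le Cm(t)$, $k(t)\le Ck(s)$ and $\nm f_1\le C\Lambda$.
\end{prop}
\begin{proof}
The integrals $\int v$ and $\int(a\theta+\rho_0u^2/2)$ are conserved. Since $S_y=\rho_0(u-u_0)$, the oscillation of $S(t,\cdot)$ is bounded. Moreover,
\[
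\frac d{dt}\int(vS-\mu v)=-\int R\rho_0\theta-\int\rho_0u(u-u_0)
\]
is bounded. Hence $\int vS$ is bounded, and so is $S$. Solving the equation for $v$ gives
\begin{equation}\label{repr}
v(t)=e^{(S(t)-S(s))/\mu}v(s)+\int_s^te^{(S(t)-S(s'))/\mu}\,b\theta(s')\,ds',
\end{equation}
which implies \eqref{mono} and \eqref{diffv}. Finally $f\ge-b^2\theta^2/(4m)\ge-C\theta^2$, and the minimum principle gives $\theta\ge(K+Ct)^{-1}$.
\end{proof}

\begin{prop}\label{prop:growth}
There is a function $r\ge0$ such that, for all $t$,
\[
\nm r_{L^2(0,t)}\le CX(t),\qquad J(t)\le C\ln X(t)+\int_0^tr.
\]
In particular $J\le CX$.
\end{prop}
\begin{proof}
Let $M=\max_y\theta$, $W=1+\int_0^tM$ and $r=M/W$. By \eqref{mono}, $v\le CW$. The maximum principle gives $M'\le C(\Sigma^2W+\Sigma M)$ a.e. Therefore
\[
r'\le C\Sigma^2+C\Sigma r-r^2\le C\Sigma^2-r^2/2,
\]
and $r(t)+\int_0^tr^2\le CX(t)^2$. We conclude with $\ln M=\ln r+\int_0^tr$ and the lower bound on $\theta$.
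\end{proof}

\subsection{Strategy for the upper bound}
The following picture is only a guide. Proposition \ref{prop:growth} says roughly that $J'\lesssim\Sigma$. The norm $\Sigma$ is governed by half a time derivative of $\theta$ in $L^1$, and $F^{1/2}$ controls this half derivative whatever $\kappa$ is. Thus $\Sigma\lesssim F^{1/2}$, up to a divergent sum over time scales. We cut this sum off by showing that heat cannot concentrate in a very small volume, and obtain $\Sigma\lesssim F^{1/2}\ln F$. Testing the temperature equation with $\ln\theta$ gives $F\lesssim JF^{1/2}$, provided that no further logarithm is lost. Altogether $J'\lesssim J\ln J$, which excludes blow-up, as in the argument of Brezis and Gallou\"et \cite{BG}.

\subsection{Time regularity and non-concentration of the temperature}
For $0<h\le t$, let $H(t,h)=\nm{\sqrt{\theta(t)}-\sqrt{\theta(t-h)}}_2$, and put $H(t,h)=0$ for $h>t$. Then $H\le C$, and $\nm{\theta(t)-\theta(t-h)}_1\le CH(t,h)$ for $h\le t$.

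\begin{lemma}\label{lem:H}
For all $t$ and $h$, $\displaystyle\int_0^tH(s,h)^2\,ds\le Ch\,\big(G(t)+X(t)\big)$.
\end{lemma}
\begin{proof}
Let $\phi=\sqrt\theta$ and $s\ge s_0$. Multiplying the temperature equation by $1-\phi(s_0)/\phi(s)$ gives
\begin{align*}
\frac d{ds}\int a\,(\phi(s)-\phi(s_0))^2={}&\int f(s)\Big(1-\frac{\phi(s_0)}{\phi(s)}\Big)\\
&+2\int k(s)\phi_y(s)\phi_y(s_0)-2\int k(s)\phi_y(s)^2\frac{\phi(s_0)}{\phi(s)}.
\end{align*}
The first term is at most $\int m\sigma^2+C\Sigma\int(\phi(s)^2+\phi(s)\phi(s_0))\le C\Lambda(s)$. The second is at most $C(F(s)+F(s_0))$, because $k(s)\le Ck(s_0)$. The third is nonpositive. Hence
\[
H(s,h)^2\le C\int_{s-h}^s(\Lambda+F)+ChF(s-h),
\]
and we integrate in $s$.
\end{proof}

The next lemma is a smoothing estimate for the heat flux, in the spirit of Nash \cite{Na}. It is specific to one dimension. It does not involve $\kappa$, and it depends on $\max\theta$ only through its logarithm.

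\begin{lemma}\label{lem:flux}
Let $s_0<T'\le T$, $X=X(T')$ and $J=J(T')$. Let $w$ solve $aw_t=q_y$, $q=kw_y$, with $w(s_0)=\theta(s_0)$. Then
\[
\int_{s_0}^{T'}\min(t-s_0,X^{-2})^2\,\nm{q(t)}_\infty^2\,dt\le CJ^2.
\]
\end{lemma}
\begin{proof}
Let $n$ be the even integer in $[J,J+2)$. Then $0<w\le e^n$ and $\nm w_1\le C$, so $\nm w_2^2\le Ce^n$. Define $\zeta(t)$ by $\zeta'+K\Sigma\zeta=1$ and $\zeta(s_0)=0$. The integral of $\Sigma$ over an interval of length $X^{-2}$ is at most $1$, so
\[
\zeta(t)\ge e^{-K}\min(t-s_0,X^{-2}).
\]
Put $z=\zeta q$ and
\[
Y=\int w_yz^{n-1}=\int|w_y||z|^{n-1},\qquad D=\int z^{n-2}z_y^2,\qquad Z=\int w^2z^{n-2}.
\]
We have $(z/k)_t=(z_y/a)_y+\zeta'w_y$ and $\int z^n/k=\zeta Y$. Also $(1/k)_t\ge-K\Sigma/k$, since $v_t\ge\sigma v/\mu$. Multiplying the equation for $z$ by $z^{n-1}$, we get, with $c_1=K^{-2}\le1/a$,
\begin{equation}\label{nash}
\tfrac1n(\zeta Y)'+c_1(n-1)D\le(\zeta'+K\Sigma\zeta)Y=Y.
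\end{equation}

An integration by parts gives $Y\le(n-1)\sqrt{DZ}$. The function $z(t,\cdot)$ vanishes at a maximum point of $w(t,\cdot)$. Therefore
\[
\nm{wz^{n-1}}_\infty\le\nm{(wz^{n-1})_y}_1\le2n\sqrt{DZ},\qquad \nm z_\infty^n\le n^2D.
\]
For $B>0$, separating the sets $\{|z|\le B\}$ and $\{|z|>B\}$ gives
\[
Z\le B^{n-2}\nm w_2^2+B^{-1}\nm w_1\nm{wz^{n-1}}_\infty\le Ce^nB^{n-2}+CnB^{-1}\sqrt{DZ}.
\]
Take $B=C'n$ with $C'$ large. Then $Z\le(Cn)^n+c_1^2D/4$, and so $\sqrt{DZ}\le\frac34c_1D+(Cn)^n$. Integrating \eqref{nash}, we find $\int_{s_0}^{T'}D\le(Cn)^n$. Thus $\nm z_{L^n(s_0,T';L^\infty)}\le Cn$, and the lemma follows from H\"older's inequality.
\end{proof}

Heat that stays in an interval increases its volume, by \eqref{mono}. By Lemma \ref{lem:flux} it cannot have arrived there too quickly. This is the meaning of the following inequality.

\begin{lemma}\label{lem:trace}
For $s\le T'\le T$, $X=X(T')$, $0<\delta\le1$ and $\psi\in H^1(\T)$,
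\[
\int\theta(s)\psi^2\le C\delta^{-6}\int m(s)\psi^2+CX^3\delta\,\nm\psi_2\nm\psi_{H^1}.
\]
\end{lemma}
\begin{proof}
Take $w$ as in Lemma \ref{lem:flux}, with $s_0=\max(s-2\delta^2,0)$. By the $L^1$ contraction property, on $[s_0,s]$ we have
\[
\nm{\theta-w}_1\le C\int_{s_0}^s\Lambda\le CX\delta.
\]
If $s_0=0$, then $w\le K$ and we are done. Otherwise, Lemma \ref{lem:flux} and $J\le CX$ give
\[
\int_{s-\delta^6}^s\nm q_\infty\le C\delta^{-2}X^2\cdot\delta^3J\le CX^3\delta.
\]
For $s'\in[s-\delta^6,s]$ we have $\int a(w(s)-w(s'))\psi^2=-2\int_{s'}^s\int q\psi\psi_y$. Hence
\[
\int a\theta(s)\psi^2\le\int a\theta(s')\psi^2+CX^3\delta\,\nm\psi_2\nm\psi_{H^1}.
\]
We average in $s'$ and use $\int_{s-\delta^6}^s\theta\le Cm(s)$, which follows from \eqref{mono}.
\end{proof}

\subsection{Estimate of the Cauchy stress}
\begin{prop}\label{prop:stress}
For all $T'\le T$, $X(T')\le C\,G(T')^{1/2}\ln G(T')$. In particular $X\le CG$.
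\end{prop}
\begin{proof}
Write $X=X(T')$ and $G=G(T')$. For $0<h\le1$ and $0<t\le T'$, let
\[
\eta(h)=\min(1,X^{3/2}h^{1/28}),\qquad \Lambda^*(t)=\sup_{0<h\le t}\frac1h\int_{t-h}^t\Lambda\ge1.
\]
Note that $\int_0^1\eta(h)\,dh/h\le C\ln X$. Fix $t$ and put $h_0=\min(t,\Lambda^*(t)^{-4/5})\le1$.

\emph{Step 1: freezing the coefficient.} Let $\bar m=m(t)$, and let $\nm\cdot_{\bar m}$ be the norm of $L^2(\bar m\,dy)$. On this space, $A\psi=-\bar m^{-1}(\psi_y/\rho_0)_y$ defines a nonnegative self-adjoint operator. Since $\bar m\ge C^{-1}$, the spectral theorem gives, for $h\le1$ and $j=0,1$,
\[
\nm{A^je^{-hA/2}\varphi}_{\bar m}+h^{1/2}\nm{A^je^{-hA/2}\varphi}_{H^1}+h^{1/4}\nm{A^je^{-hA/2}\varphi}_\infty\le Ch^{-j}\nm\varphi_{\bar m}.
\]
Let $\mathcal B_h$ be the image of the unit ball under $e^{-hA/2}$. By duality, $\nm{e^{-hA/2}(g/\bar m)}_{\bar m}=\sup_{\psi\in\mathcal B_h}\int g\psi$ for every $g$. Lemma \ref{lem:trace} with $\delta=h^{1/14}$, together with $\nm\theta_1\le C$, shows that
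\begin{equation}\label{tr}
\int\theta(s)\psi^2\le Ch^{-1/2}\eta(h)^2\qquad\text{for }\psi\in\mathcal B_h,\ s\le t.
\end{equation}
Now set
\[
g(s)=b(\theta(s)-\theta(t))+(m(s)-\bar m)\sigma(s),\qquad \Xi(s)=\frac{u_y(s)-b\theta(t)}{\bar m}=\sigma(s)+\frac{g(s)}{\bar m}.
\]
The momentum equation reads $\Xi_s+A\Xi=A(g/\bar m)$, and $\Xi(t)=\sigma(t)$. Duhamel's formula on $[t-h_0,t]$ gives
\begin{equation}\label{duh}
\nm{\sigma(t)}_{\bar m}\le CD_0+C\int_0^{h_0}\frac{\Gamma(h)}{h^{5/4}}\,dh,\qquad
\Sigma(t)\le\frac{CD_0}{h_0^{1/4}}+C\int_0^{h_0}\frac{\Gamma(h)}{h^{3/2}}\,dh,
\end{equation}
where
\[
D_0=\sup_{\psi\in\mathcal B_{h_0}}\int\big(u_y(t-h_0)-b\theta(t)\big)\psi,\qquad
\Gamma(h)=h^{1/4}\sup_{\psi\in\mathcal B_h}\int g(t-h)\psi.
\]

\emph{Step 2: the term $D_0$.} If $h_0<t$, we integrate by parts and use $\nm u_2+\nm\theta_1\le C$ to get $D_0\le Ch_0^{-1/2}$. If $h_0=t$, then $\nm{u_0}_{H^1}\le K$ and \eqref{tr} give $D_0\le C+Ct^{-1/4}\eta(t)\le Ct^{-1/4}\eta(t)$. In both cases,
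\[
D_0^2+h_0^{-1/4}D_0\le C\Lambda^*(t)^{4/5}+Ct^{-1/2}\eta(t)\mathbf 1_{t\le1}.
\]

\emph{Step 3: the term $\Gamma$.} For $s=t-h$, \eqref{mono} and \eqref{diffv} give
\[
\nm{(m(s)-\bar m)\sigma(s)}_1\le C\int_s^t\big(\Lambda(s')+\Lambda(s)\big)\,ds'.
\]
We factor $\theta(s)-\theta(t)$ as a difference of squares and use \eqref{tr}. This yields
\[
\Gamma(h)\le C\eta(h)H(t,h)+Ch\big(\Lambda^*(t)+\Lambda(t-h)\big).
\]
For $0\le\beta<1$ we have $\int_0^{h_0}h^{-\beta}\Lambda(t-h)\,dh\le h_0^{1-\beta}\Lambda^*(t)/(1-\beta)$. So the second part of $\Gamma$ contributes at most $Ch_0^{3/4}\Lambda^*\le C(\Lambda^*)^{2/5}$ and $Ch_0^{1/2}\Lambda^*\le C(\Lambda^*)^{3/5}$ to the two integrals in \eqref{duh}. For the first part, let
\[
\mathcal I(t)=\int_0^1h^{-3/2}\eta(h)H(t,h)\,dh.
\]
As $\eta H\le C$, we have $\int_0^1h^{-5/4}\eta H\,dh\le h_1^{1/4}\mathcal I+Ch_1^{-1/4}$ for every $h_1>0$. This integral is therefore at most $C\mathcal I^{1/2}$.

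\emph{Step 4: conclusion.} We have proved that
\[
\Lambda(t)\le C\Lambda^*(t)^{4/5}+Ct^{-1/2}\eta(t)\mathbf 1_{t\le1}+C\mathcal I(t).
\]
We take norms in $L^2(0,T')$. The Hardy--Littlewood maximal inequality, Minkowski's inequality and Lemma \ref{lem:H} give
\[
X\le CX^{4/5}+C(G+X)^{1/2}\ln X.
\]
Either $X\le C$, or $X/\ln X\le CG^{1/2}$. The result follows in both cases.
\end{proof}

\subsection{Closure of the estimates}
The next bound must not lose a second logarithm, so we exploit cancellations in time.

\begin{prop}\label{prop:G}
For $0\le t_0<t_1\le T$ and $\tau=t_1-t_0$,
\[
G(t_1)-G(t_0)\le CJ(t_1)\Big(1+\sqrt{\tau G(t_1)}\Big).
\]
\end{prop}
\begin{proof}
Write $G=G(t_1)$ and $J=J(t_1)$. Let $N(t)^2=\int m\sigma^2$, $\mathcal A^2=\int_{t_0}^{t_1}N^2$ and $\omega(h)=\min(\tau,hG)^{1/2}$. By Lemma \ref{lem:H} and $X\le CG$, we have $\nm{H(\cdot,h)}_{L^2(t_0,t_1)}\le C\omega(h)$.

\emph{Step 1: time averages of $\sigma$.} For $t_0+h\le t\le t_1$, let
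\[
\psi=\bar\sigma_h(t)=\frac1h\int_{t-h}^t\sigma,\qquad \tilde N=N(t)+N(t-h)+\frac1h\int_{t-h}^tN.
\]
By \eqref{mono}, $\int m(t-h)\psi^2\le C\tilde N^2$ and $\int m(t)\psi^2\le C(\tilde N^2+h\nm\psi_\infty^2)$. Since $h\psi_y=\rho_0(u(t)-u(t-h))$ and $u_y=m\sigma+b\theta$,
\[
h\int\frac{\psi_y^2}{\rho_0}=-\int\psi\,\big(u_y(t)-u_y(t-h)\big)\le C\tilde N^2+C\big(h^{1/2}\tilde N+H(t,h)\big)\nm\psi_\infty.
\]
Together with $\nm\psi_\infty^2\le Ch^{-1/2}(\nm\psi_2^2+h\nm{\psi_y}_2^2)$, this gives $\nm\psi_\infty\le C(h^{-1/4}\tilde N+h^{-1/2}H)$. Hence
\begin{equation}\label{avg}
\nm{\bar\sigma_h}_{L^2(t_0+h,t_1;L^\infty)}\le Ch^{-1/4}\mathcal A+Ch^{-1/2}\omega(h).
\end{equation}

\emph{Step 2: a dyadic sum.} Let $g$ be either $b\theta$ or $b\theta\ln\theta/J$. On $[t_0,t_1]$ we have $\nm g_1\le C$ and $\nm{g(t)-g(t-h)}_1\le CH(t,h)$. Put $\Pi(h)=\int_{t_0+h}^{t_1}\int\bar\sigma_hg$. Then $\Pi(\tau)=0$, and $\Pi(h)\to\int_{t_0}^{t_1}\int\sigma g$ as $h\to0$. For $2h\le\tau$, the identity $2\bar\sigma_{2h}(t)=\bar\sigma_h(t)+\bar\sigma_h(t-h)$ gives
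\[
2\big(\Pi(h)-\Pi(2h)\big)=\Big(\int_{t_0+h}^{t_0+2h}+\int_{t_1-h}^{t_1}\Big)\int\bar\sigma_hg+\int_{t_0+h}^{t_1-h}\int\bar\sigma_h(t)\big(g(t)-g(t+h)\big).
\]
As $h^{1/2}\le\omega(h)$, the right-hand side is bounded by $C\omega(h)$ times the norm in \eqref{avg}. We sum over $h=2^{-j}\tau$, $j\ge1$. The terms decay geometrically on both sides of $h=\tau/G$, so
\begin{equation}\label{osc}
\Big|\int_{t_0}^{t_1}\!\int\sigma g\Big|\le C\mathcal A(\tau G)^{1/4}+C(\tau G)^{1/2}.
\end{equation}

\emph{Step 3: two energy identities.} We have
\[
\frac d{dt}\int\frac{\rho_0u^2}2+N^2=-\int\sigma b\theta,\qquad \frac d{dt}\int a(\theta\ln\theta-\theta)+F=\int m\sigma^2\ln\theta+\int\sigma b\theta\ln\theta.
\]
The first identity and \eqref{osc} with $g=b\theta$ give $\mathcal A^2\le C(1+\sqrt{\tau G})$. The second identity and \eqref{osc} with $g=b\theta\ln\theta/J$ then give $\int_{t_0}^{t_1}F\le CJ(1+\mathcal A^2+\sqrt{\tau G})$.
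\end{proof}

\begin{prop}\label{prop:bounds}
The bounds \eqref{B1} and \eqref{B2} hold.
\end{prop}
\begin{proof}
Suppose that $G(T)\ge2^{n_*+1}$. For $1\le n\le n_*+1$, let $t_n$ be the first time at which $G=2^n$. Thus $t_1=0$. Put $\tau_n=t_{n+1}-t_n$ and
\[
x_n=2^{-n/2}\Big(1+\sum_{i\le n}2^{i/2}\tau_i^{1/2}\Big),\qquad n\le n_*.
\]
Proposition \ref{prop:stress} gives $X(t_{i+1})\le Ci2^{i/2}$. By Proposition \ref{prop:growth},
\[
J(t_{n+1})\le Cn+C\sum_{i\le n}\tau_i^{1/2}X(t_{i+1})\le Cn2^{n/2}x_n.
\]
Proposition \ref{prop:G} on $[t_n,t_{n+1}]$ now yields $2^n\le Cn2^nx_n^2$. On the other hand, Young's convolution inequality gives $\sum x_n^2\le C(1+\sum\tau_n)\le C$. Consequently
\[
\sum_{n\le n_*}\frac1n\le C,
\]
and $n_*$ is bounded. So $G(T)$, $X(T)$ and $J(T)$ are bounded, and so is $v$ by \eqref{mono}. Testing the temperature equation with $\theta$ completes the proof of \eqref{B1}.

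For \eqref{B2}, let $\mathcal E=\int(k\theta_y^2+m\sigma^2)$. We now know that $|k_t|/k+|m_t|/m\le C(1+\Sigma)$ and $\nm f_2^2\le C(1+\Sigma^2)\mathcal E$. We multiply the temperature equation by $\theta_t$ and the equation
\begin{equation}\label{sig}
(m\sigma)_t=(\sigma_y/\rho_0)_y-b\theta_t
\end{equation}
by $\sigma$. Adding the results gives
\begin{equation}\label{hoff}
\mathcal E'+C^{-1}\big(\nm{\theta_t}_2^2+\nm{\sigma_y}_2^2\big)\le C(1+\Sigma^2)\mathcal E.
\end{equation}
Since $\int_0^T\mathcal E\le C$, we may apply Gr\"onwall's lemma to $t\mathcal E$. The last term of \eqref{B2} is controlled through $(k\theta_y)_y=a\theta_t-f$.
\end{proof}

\begin{remark}\label{rem}
If $\int\kappa(\partial_y\theta_0)^2\le K$, then \eqref{hoff} gives \eqref{B2} without the weights $t$. If moreover $\nm{u_0}_{W^{1,3}}\le K$, testing \eqref{sig} with $|\sigma|\sigma$ bounds $\sigma$ in $L^\infty(0,T;L^3)$, again independently of $\kappa$. For fixed $\kappa_\pm>0$, this gives back the bounds of \cite[Theorem 1]{GJ1}.
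\end{remark}

\begin{prop}\label{prop:comp}
Consider a sequence of solutions, with data as in Theorem \ref{thm:bounds}, that satisfy \eqref{B1}--\eqref{B2} with common constants $K,C$. Along a subsequence, $\sigma$ and $u$ converge in $L^2((0,T)\times\T)$, and $S$ and $\Phi$ converge uniformly.
\end{prop}
\begin{proof}
Integrate \eqref{sig} over $[t-h,t]$, multiply by $\sigma(t)-\sigma(t-h)$, and use $\nm{m(t)-m(t-h)}_\infty\le Ch^{1/2}$. For $h\le t_0/2$, we obtain
\[
\int_{t_0}^T\nm{\sigma(t)-\sigma(t-h)}_2^2\,dt\le C(t_0)h^{1/2}.
\]
With the bound on $\sigma_y$, this gives compactness of $\sigma$ on $(t_0,T)\times\T$. The bound in $L^4(0,T;L^2)$ takes care of $(0,t_0)$. The same conclusion holds for $u$, since $\rho_0u_t=\sigma_y$ and $\nm u_2\le C$. Finally, $S$ and $\Phi$ are uniformly H\"older continuous.
\end{proof}

\section{Homogenization}\label{sec:hom}
\subsection{The averaged systems in Lagrangian variables}
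Write $\alpha_{0,+}=\alpha_0$ and $\alpha_{0,-}=1-\alpha_0$. Along the flow of $u$, put
\[
\rho_\pm=\rho_{0,\pm}/v_\pm,\qquad \alpha_\pm=\alpha_{0,\pm}v_\pm/\av v.
\]
Then \eqref{BN} is equivalent to
\begin{gather}
\partial_tv_\pm=\sigma v_\pm/\mu_\pm+b_\pm\theta_\pm,\qquad v_\pm(0)=1,\label{Lv}\\
\partial_t\av v=u_y,\qquad\av{\rho_0}u_t=\sigma_y.\label{Lu}
\end{gather}
Where $\alpha_{0,\pm}=0$, we take \eqref{Lv} as the definition of $v_\pm$. With $f_\pm=\sigma\partial_tv_\pm$, the closures \eqref{T1} and \eqref{T2} become
\begin{gather}
\av a\theta_t=\av f+\big(\theta_y/\av{v/\kappa}\big)_y,\label{LT1}\\
a_\pm\partial_t\theta_\pm=f_\pm.\label{LT2}
\end{gather}
The flux in \eqref{LT1} is absent if $\min\kappa_\pm=0$. Both systems have at most one solution (Appendix \ref{app}), so it is enough to argue along subsequences.

The flows $\Phi^\ep$ are uniformly bi-Lipschitz, and they converge uniformly when $u^\ep$ converges. Composition with such maps, or with their inverses, preserves strong convergence in $L^2$, as one sees by approximation with continuous functions. The convergence in Theorem \ref{thm:main} is therefore equivalent to
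\[
u^\ep-u,\quad \sigma^\ep-\sigma,\quad v^\ep-[v],\quad \theta^\ep-[\theta]\ \longrightarrow\ 0\quad\text{in }L^2,
\]
in Lagrangian variables. Indeed, this also gives $\int c^\ep\varphi\,dx=\int c_0^\ep v^\ep\varphi(\Phi^\ep)\,dy\to\int\alpha_+\varphi\,dx$ for continuous $\varphi$.

By Proposition \ref{prop:comp}, we may assume that $u^\ep\to u$, $\sigma^\ep\to\sigma\in L^2(0,T;L^\infty)$ and $S^\ep\to S$. Given any bounded pair $\theta_\pm$, define $v_\pm$ and $f_\pm$ by \eqref{Lv}, and let $e^\ep(t)=\nm{\theta^\ep(t)-[\theta(t)]}_1$. Formula \eqref{repr} and the identity $f^\ep=m^\ep(\sigma^\ep)^2+b^\ep\theta^\ep\sigma^\ep$ give, uniformly in $t$,
\begin{equation}\label{vf}
\nm{v^\ep(t)-[v(t)]}_1+\int_0^t\nm{f^\ep-[f]}_1\le o(1)+C\int_0^t(1+\nm\sigma_\infty)e^\ep.
\end{equation}
If $e^\ep\to0$ a.e., then \eqref{Lu} follows by taking weak limits in \eqref{L}. Thus only the temperature remains to be identified. We put $\tilde c^\ep=c_0^\ep-\alpha_0$, so that
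\[
[g]=\av g+\tilde c^\ep(g_+-g_-).
\]

\subsection{Conductivities bounded from below}\label{sec:pos}
We prove (i) when $\min\kappa_\pm>0$. By \eqref{B1}--\eqref{B2}, we may assume that $\theta^\ep\to\theta$ in $L^2$, and that $\theta_y^\ep\rightharpoonup\theta_y$ and $q^\ep=k^\ep\theta_y^\ep\rightharpoonup q$ weakly in $L^2$. By \eqref{vf} with $\theta_\pm=\theta$,
\[
\av a\theta_t=\av f+q_y,\qquad\av a\theta(0)=\av{a\theta_0}.
\]
We identify $q$ by the usual compensated compactness argument. The primitive $\mathcal Q^\ep=\int_0^tq^\ep$ satisfies $\mathcal Q_y^\ep=a^\ep(\theta^\ep-\theta_0^\ep)-\int_0^tf^\ep$. It is thus bounded in $H^1((0,T)\times\T)$, and it converges strongly in $L^2$. The function $r^\ep=v^\ep/\kappa^\ep$ converges weakly in $L^2$ to $\av{v/\kappa}$, and $r_t^\ep$ is bounded in $L^2$. Passing to the limit in
\[
\theta_y^\ep=r^\ep q^\ep=(r^\ep\mathcal Q^\ep)_t-r_t^\ep\mathcal Q^\ep
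\]
gives $\theta_y=\av{v/\kappa}q$. This is \eqref{LT1}.

\subsection{Degenerating conductivities}
Let $\nm\varphi_\ep^2=\int\varphi^2+\kappa^\ep\varphi_y^2$. For $g\in L^2(\T)$, define the seminorms
\[
P_\ep(g)=\sup_{\nm\varphi_\ep\le1}\int g\varphi,\qquad Q_\ep(g)^2=\inf_\varphi\Big(\nm{g-\varphi}_2^2+\int\kappa^\ep\varphi_y^2\Big).
\]
Here $\varphi$ ranges over $H^1(\T)$ or, equivalently by density, over the functions of $L^2(\T)$ that are $H^1$ on $\Omega$. Expanding the square gives $P_\ep(g)^2+Q_\ep(g)^2=\nm g_2^2$. The hypotheses of (i) and (ii) therefore read
\[
P_\ep(\tilde c^\ep)\to0\qquad\text{and}\qquad Q_\ep(\tilde c^\ep)\to0
\]
respectively. Since $d_{\max}>0$, the second one forces $\min\kappa_\pm=0$. In this subsection we assume that $\min\kappa_\pm=0$, say $\kappa_-=0$, and that $0<\alpha_0<1$ a.e.

\begin{lemma}\label{lem:mod}
Let $(g^\ep)$ be bounded in $L^\infty$, and let $N_\ep$ stand for $P_\ep$ or $Q_\ep$. If $N_\ep(g^\ep W_0)\to0$ for one function $W_0\in L^2$ that is nonzero a.e., then $N_\ep(g^\ep W)\to0$ for all $W\in L^2$. In particular, $Q_\ep(W)\to0$ for all $W\in L^2$.
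\end{lemma}
\begin{proof}
The functions $W$ such that $N_\ep(g^\ep W)\to0$ form a closed subspace $\mathcal W$ of $L^2$. Let $I$ be an interval, and let $I_1,I_2$ be two small intervals adjacent to its ends. Define $\zeta^\ep\in H^1(\T)$ to be $1$ on $I$ and $0$ outside $I\cup I_1\cup I_2$, with derivative $\pm(1-c_0^\ep)/\int_{I_j}(1-c_0^\ep)$ on $I_j$. The denominators have positive limits, so $\kappa^\ep(\zeta_y^\ep)^2\to0$ uniformly. For small $\ep$ it follows that
\[
P_\ep(\zeta^\ep g)\le2P_\ep(g),\qquad Q_\ep(\zeta^\ep g)\le2Q_\ep(g)+o(1)\nm g_2.
\]
Letting $I_1,I_2$ shrink, we see that $\mathcal W$ is stable under multiplication by $\mathbf 1_I$. If $h\perp\mathcal W$, then $\int_IhW_0=0$ for all $I$, so $h=0$. The last claim is the case $g^\ep=W_0=1$.
\end{proof}

Let $U^\ep(t,s)$ be the solution operator of $a^\ep w_t=(k^\ep w_y)_y$. It is uniformly bounded on $L^1$, $L^2$ and $L^\infty$.

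\begin{lemma}\label{lem:U}
For $s<t$ and $g\in L^2$,
\[
\nm{U^\ep(t,s)g-g}_2\le CQ_\ep(g),\qquad\nm{U^\ep(t,s)(g/a^\ep)}_2\le C(t-s)^{-1/2}P_\ep(g).
\]
\end{lemma}
\begin{proof}
We omit $\ep$, and recall that $k$ and $\kappa$ are comparable by \eqref{B1}. For $\varphi\in H^1$ and $w=U(\cdot,s)\varphi$, we have $\frac d{dt}\int a(w-\varphi)^2\le\frac12\int k\varphi_y^2$. This gives the first bound.

For the second, let $\psi$ solve $a\psi_t+(k\psi_y)_y=0$ on $[s,t]$, backward from a datum $\psi(t)$ of norm $1$ in $L^2$. Then $\nm\psi_2^2+\int_s^t\int k\psi_y^2\le C$. Moreover,
\[
\Big(\int k\psi_y^2\Big)'=\int k_t\psi_y^2+2\int a\psi_t^2\ge-C(1+\Sigma)\int k\psi_y^2,
\]
a computation that can be made on Galerkin approximations. Hence $\nm{\psi(s)}_\ep\le C(t-s)^{-1/2}$. We conclude with $\int a\psi(t)\,U(t,s)(g/a)=\int g\psi(s)$.
\end{proof}

\begin{proof}[End of the proof of {\rm(i)} and {\rm(ii)}]
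For a bounded pair $g_\pm$, define the pair $\mathcal Lg$ by $(\mathcal Lg)_\pm=\av g/\av a$ in case (i), and by $(\mathcal Lg)_\pm=g_\pm/a_\pm$ in case (ii). We claim that, for $s<t$,
\begin{equation}\label{Ulim}
U^\ep(t,s)\big([g]/a^\ep\big)-[\mathcal Lg]\longrightarrow0\quad\text{in }L^2.
\end{equation}
In case (i), $[\mathcal Lg]$ does not depend on $\ep$, so $Q_\ep([\mathcal Lg])\to0$ by Lemma \ref{lem:mod}. Also $[g]-a^\ep[\mathcal Lg]=\tilde c^\ep W+o(1)$ in $L^2$ for a fixed $W$, and $P_\ep(\tilde c^\ep W)\to0$. In case (ii), $[g]/a^\ep=[\mathcal Lg]+o(1)$ in $L^2$, and $[\mathcal Lg]=\av{\mathcal Lg}+\tilde c^\ep W$ for a fixed $W$, so that $Q_\ep([\mathcal Lg])\to0$. In both cases, \eqref{Ulim} follows from Lemma \ref{lem:U}.

With $\sigma$ given, \eqref{Lv} and the equation
\[
\theta(t)=\mathcal L(a\theta_0)+\int_0^t\mathcal Lf
\]
form, for each $y$, a linear differential system whose coefficients are bounded by $C(1+\nm\sigma_\infty^2)\in L^1(0,T)$. Let $(v_\pm,\theta_\pm)$ be its solution. It is bounded and satisfies \eqref{LT1} in case (i) and \eqref{LT2} in case (ii). Duhamel's formula reads
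\[
\theta^\ep(t)=U^\ep(t,0)\theta_0^\ep+\int_0^tU^\ep(t,s)\big(f^\ep(s)/a^\ep\big)\,ds.
\]
By \eqref{vf}, \eqref{Ulim} and dominated convergence, the bounded function $e=\limsup e^\ep$ satisfies $e(t)\le C\int_0^t(1+\nm\sigma_\infty)e$ for $t>0$. Hence $e=0$ on $(0,T]$. The limit inherits the bounds \eqref{B1}, so it is a solution in the sense of Definition \ref{def}.
\end{proof}

\subsection{Necessity of the conditions}
\begin{proof}[Proof of {\rm(iii)}]
In case (b), the macroscopic solution does not depend on $y$, by uniqueness. So $u=0$ and $\av f=0$. At $t=0$, $-\sigma$ is a strict convex combination of the distinct pressures $p_\pm$. Therefore
\begin{equation}\label{signs}
f_+(0)\text{ and }f_-(0)\text{ are nonzero and have opposite signs.}
\end{equation}

If $\min\kappa_\pm>0$, then $d_\ep\to0$, so the converse of (i) is trivial. In this case $\theta^\ep$ is compact in $L^2$, so convergence to a two-temperature solution would force $\theta_+=\theta_-$. This is impossible in case (a), and in case (b) by \eqref{signs}. We may thus assume that $\min\kappa_\pm=0$.

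Suppose that the sequence converges to one of the two limits. By \eqref{B2}, $\theta^\ep(t)-[\theta(t)]\to0$ in $L^2$ for each $t>0$. Neither limit system has a heat flux. Hence, for $0<t_0<t$, the energy identity gives
\begin{equation}\label{nodiss}
\int_{t_0}^t\!\int k^\ep(\theta_y^\ep)^2\longrightarrow\frac12\int\big(\av{a\theta(t_0)^2}-\av{a\theta(t)^2}\big)+\int_{t_0}^t\!\int\av{f\theta}=0.
\end{equation}

Assume first that the limit has one temperature. Let $h^\ep(t)=a^\ep(\theta^\ep(t)-\theta_0^\ep)-\int_0^tf^\ep$. By the temperature equation,
\[
P_\ep(h^\ep(t))\le C\int_0^t\Big(\int k^\ep(\theta_y^\ep)^2\Big)^{1/2}.
\]
This tends to $0$, by \eqref{nodiss} on $[t_0,t]$ and \eqref{B1} on $[0,t_0]$. On the other hand, $h^\ep(t)=[h(t)]+o(1)$ in $L^2$, where
\[
h_\pm(t)=a_\pm(\theta(t)-\theta_{0,\pm})-\int_0^tf_\pm,\qquad\av h=0.
\]
Thus $P_\ep(\tilde c^\ep(h_+-h_-)(t))\to0$ for $t>0$, and also for $t=0$ by continuity. The function $h_+-h_-=h_+/(1-\alpha_0)$ is nonzero a.e.\ at $t=0$ in case (a). In case (b), $\theta$ is constant, and the same is true for small $t>0$ by \eqref{signs}. Lemma \ref{lem:mod} gives $P_\ep(\tilde c^\ep)\to0$.

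Assume now that the limit has two temperatures. By \eqref{nodiss}, $Q_\ep([\theta(t)])\to0$ in $L^2(t_0,T)$ for every $t_0>0$. This convergence holds for every $t\in[0,T]$, because $\theta_\pm\in C([0,T];L^2)$. As $Q_\ep(\av{\theta(t)})\to0$, we get $Q_\ep(\tilde c^\ep(\theta_+-\theta_-)(t))\to0$. We take $t=0$ in case (a) and $t>0$ small in case (b). Lemma \ref{lem:mod} then gives $Q_\ep(\tilde c^\ep)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\lambda=\ep^{-2}\min\kappa_\pm^\ep$. The function $\tilde c^\ep$ has mean zero on each cell, so the Poincar\'e inequality gives
\[
d_\ep\le\nm{\tilde c^\ep}_2(1+\lambda)^{-1/2}.
\]
In \eqref{d}, use a test function made of one tent on each layer of the less conducting gas. This gives $d_\ep\ge C^{-1}(1+\lambda)^{-1/2}$. These two bounds prove the first equivalence and the direct implication in the second.

Finally, let $\lambda\to0$. Replace each jump of $c_0^\ep$ by a linear transition of width $\vartheta\ep$ inside the less conducting gas. For small $\vartheta>0$, this gives $Q_\ep(c_0^\ep)^2\le C(\vartheta+\lambda/\vartheta)$. Hence $Q_\ep(c_0^\ep)\to0$, while $Q_\ep(\alpha_0)\to0$ by Lemma \ref{lem:mod}.
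\end{proof}

\subsection{The intermediate limits}
\begin{proof}[Proof of Theorem \ref{thm:inter}]
Write $\hat g^\ep(t,\xi)=g^\ep(t,y+\ell_\ep\xi)$. The sequences $\sigma^\ep$, $\rho_{0,\pm}^\ep$ and $\theta_{0,\pm}^\ep$ converge in $L^2$, and translations are continuous in $L^2$. So, along a subsequence and for a.e.\ $y$, their rescalings converge in $L^2_{\rm loc}([0,T]\times\R)$ to $\sigma(\cdot,y)$, $\rho_{0,\pm}(y)$ and $\theta_{0,\pm}(y)$. Fix such a $y$, and a further subsequence along which $\hat c_0^\ep\rightharpoonup\chi$.

The functions $\hat v^\ep,\hat\theta^\ep$ lie between two positive constants. On $\R$ they satisfy $v_t=m\sigma+b\theta$ and the temperature equation of \eqref{L}, with conductivities $\kappa_\pm^\ep/\ell_\ep^2\to\lambda_\pm$ and with a source bounded in $L^1(0,T;L^\infty)$. Let $\zeta(\xi)$ be a cutoff function. Testing with $\zeta^2\hat\theta^\ep$ bounds $\partial_\xi\hat\theta^\ep$ in $L^2((0,T)\times(j,j+1))$, uniformly in $j$ and $\ep$. Integrating the equation over $[t-h,t]$ and testing with $\zeta^2(\hat\theta^\ep(t)-\hat\theta^\ep(t-h))$ shows that this time difference is $O(h^{1/2})$ in $L^2_{\rm loc}$. So $\hat\theta^\ep$ is compact in $L^2_{\rm loc}$.

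Estimate \eqref{vf} and the argument of Section \ref{sec:pos} are local in space, and they apply with $\chi$ in place of $\alpha_0$. Every limit therefore solves \eqref{cell}. This solution is unique (Appendix \ref{app}). Hence, in $L^2_{\rm loc}$,
\[
\hat\theta^\ep\to\Theta,\qquad\hat v^\ep-\hat c_0^\ep V_+-(1-\hat c_0^\ep)V_-\to0.
\]

Fix $\varphi\in C([0,T])$ and let $z^\ep(y)=\int_0^T\!\int_0^1\varphi\,\beta(\hat c_0^\ep,\hat v^\ep,\hat\theta^\ep)\,d\xi\,dt$. We have just shown that, for a.e.\ $y$, every cluster point of $(\hat c_0^\ep,z^\ep(y))$ has the form $(\chi,z(y,\chi))$, where
\[
z(y,\chi)=\int_0^T\!\!\int_0^1\varphi\,\big(\chi\,\beta(1,V_+,\Theta)+(1-\chi)\beta(0,V_-,\Theta)\big)\,d\xi\,dt.
\]
A Young measure generated by a sequence with values in a compact metric space is carried, for a.e.\ $y$, by the cluster points of the sequence at $y$ (see \cite{Ba}). Applying this to the pair $(\hat c_0^\ep,z^\ep)$, we obtain $z^\ep\rightharpoonup\int z(y,\chi)\,d\nu_y(\chi)$. Since $\ell_\ep\to0$, the average in $\xi$ does not affect weak limits in $y$. This proves \eqref{young}. The two closing equations are the weak limits of $\rho_0^\ep u_t^\ep=\sigma_y^\ep$ and $v_t^\ep=u_y^\ep$.
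\end{proof}

\appendix
\section{Existence and uniqueness of solutions}\label{app}
\subsection{Smooth solutions}
For smooth data and coefficients with $\kappa>0$, a smooth solution exists for a short time by the usual fixed point argument in H\"older spaces \cite{AKM,LSU}. On its interval of existence, \eqref{B1} and the unweighted form of \eqref{B2} (Remark \ref{rem}) bound $u$ and $\theta$ in $L^\infty(H^1)\cap H^1(L^2)$, hence in a H\"older space. By \eqref{repr}, $v$ is H\"older continuous as well.

The Schauder estimates for equations in divergence form then give H\"older bounds on $u_y$, and next on $\theta_y$. Formula \eqref{repr} and $S_y=\rho_0(u-u_0)$ give one on $v_y$. The classical Schauder estimates now apply and can be iterated. As $v$ and $\theta$ stay bounded from below, the solution is global.

\subsection{Measurable coefficients}
We mollify $\rho_0,\theta_0,u_0,\mu,R,\cv$. We choose smooth positive conductivities $\kappa^n\to\kappa$ a.e., uniformly bounded on $\T$ and uniformly bounded from below on $\Omega$. The corresponding solutions satisfy \eqref{B1}--\eqref{B2}. Along a subsequence, $\sigma^n,u^n,S^n$ converge strongly by Proposition \ref{prop:comp}, and $\theta^n,v^n$ converge weakly-$\star$.

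On $\Omega$, the convergence of $\theta^n$ is strong by \eqref{B1}--\eqref{B2}, and so is that of $v^n$ by \eqref{repr}. Thus $k^n\theta_y^n\rightharpoonup k\theta_y$ there. Outside $\Omega$, the flux $\sqrt{k^n}\cdot\sqrt{k^n}\theta_y^n$ tends to $0$ in $L^1$. All the other terms of \eqref{L} are linear in $(v,\theta)$ once $\sigma$ is given. The limit is therefore a solution, and \eqref{B1}--\eqref{B2} persist by lower semicontinuity.

\subsection{Uniqueness}
Here the constants may depend on $\kappa$ and on the solutions. Let $\delta$ denote the difference between two solutions of \eqref{L} with the same data. Put
\[
\Sigma=1+\nm{\sigma_1}_\infty+\nm{\sigma_2}_\infty\in L^2(0,T),\qquad e=\nm{\delta v}_2^2+\nm{\delta\theta}_2^2.
\]
We test $\rho_0\delta u_t=\delta\sigma_y$ with $\delta u$, and use $\delta u_y=m_1\delta\sigma+\sigma_2\delta m+b\,\delta\theta$ and $\delta S_y=\rho_0\delta u$. This gives
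\begin{equation}\label{U1}
\sup_{[0,t]}\big(\nm{\delta u}_2^2+\nm{\delta S}_\infty^2\big)+\int_0^t\nm{\delta\sigma}_2^2\le C\int_0^t\Sigma^2e.
\end{equation}
Next, we have the pointwise bounds
\[
|\delta f|+\Sigma|\delta v_t|\le C\Sigma|\delta\sigma|+C\Sigma^2(|\delta v|+|\delta\theta|),\qquad|\delta k|\le C|\delta v|.
\]
The energy estimates for $\delta v$ and $\delta\theta$ then yield
\begin{equation}\label{U2}
e(t)+\int_0^t\!\int_\Omega\delta\theta_y^2\le C\int_0^t\big(\Sigma^2e+\nm{\delta\sigma}_2^2\big)+C\int_0^t\!\int_\Omega(\partial_y\theta_2)^2\,\delta v^2.
\end{equation}
Since $\partial_y\theta_2\in L^2((0,T)\times\Omega)$, \eqref{repr} shows that the last term is at most
\[
C\sup_{[0,t]}\nm{\delta v}_{L^\infty(\Omega)}^2\le C\sup_{[0,t]}\nm{\delta S}_\infty^2+C\int_0^t\nm{\delta\theta}_2\nm{\delta\theta}_{H^1(\Omega)}.
\]
By Young's inequality and \eqref{U1}, $e(t)\le C\int_0^t\Sigma^2e$. So $e=0$, and the solutions coincide. This completes the proof of Theorem \ref{thm:bounds}.

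The same computation applies to \eqref{Lv}--\eqref{Lu} with \eqref{LT1} or \eqref{LT2}. One replaces $v$ by the pair $(v_+,v_-)$, and $m$, $b\theta$, $k$ by $\av{v/\mu}$, $\av{b\theta}$, $1/\av{v/\kappa}$. One takes $\Omega=\T$ if there is a heat flux, and $\Omega=\varnothing$ otherwise.

For \eqref{cell}, the stress is given, so $\delta\sigma=\delta S=0$. We derive \eqref{U2} on $\R$ with the weight $e^{-|\xi|}$, whose derivative produces a term that is absorbed by Young's inequality. The last term of \eqref{U2} is estimated as above on each interval $(j,j+1)$, using the uniform bound on $\partial_\xi\Theta$ there. Summing over $j$ and applying Gr\"onwall's lemma gives uniqueness.

\begin{thebibliography}{BBGL}
\bibitem[AM]{AM} G. Alberti, S. M\"uller, A new approach to variational problems with multiple scales, \emph{Comm. Pure Appl. Math.} 54 (2001), 761--825.
\bibitem[AZ]{AZ} A. A. Amosov, A. A. Zlotnik, Quasi-averaging of the system of equations of one-dimensional motion of a viscous heat-conducting gas with rapidly oscillating data, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 38 (1998), 1204--1219.
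\bibitem[AKM]{AKM} S. N. Antontsev, A. V. Kazhikhov, V. N. Monakhov, \emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, 1990.
\bibitem[ADH]{ADH} T. Arbogast, J. Douglas, U. Hornung, Derivation of the double porosity model of single phase flow via homogenization theory, \emph{SIAM J. Math. Anal.} 21 (1990), 823--836.
\bibitem[Ba]{Ba} E. J. Balder, Lectures on Young measure theory and its applications in economics, \emph{Rend. Istit. Mat. Univ. Trieste} 31, suppl. 1 (2000), 1--69.
\bibitem[BBGL]{BBGL} D. Bresch, C. Burtea, P. Gonin-{}-Joubert, F. Lagouti\`ere, Justification of a two-phase averaged system for ideal gases without heat conduction, \emph{Ann. Inst. H. Poincar\'e C} 43 (2026), 1003--1042.
\bibitem[BG]{BG} H. Brezis, T. Gallou\"et, Nonlinear Schr\"odinger evolution equations, \emph{Nonlinear Anal.} 4 (1980), 677--681.
\bibitem[GJ1]{GJ1} P. Gonin-{}-Joubert, Global in time justification of a two-phase averaged system for heat-conducting ideal gases, arXiv:2604.14438 (2026).
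\bibitem[GJ2]{GJ2} P. Gonin-{}-Joubert, Vanishing conductivity limit for the 1D compressible Navier-Stokes system, arXiv:2604.09099 (2026).
\bibitem[Hi]{Hi} M. Hillairet, On Baer--Nunziato multiphase flow models, \emph{ESAIM Proc. Surveys} 66 (2019), 61--83.
\bibitem[KS]{KS} A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \emph{J. Appl. Math. Mech.} 41 (1977), 273--282.
\bibitem[LSU]{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem[Li]{Li} J. Li, Global well-posedness of non-heat conductive compressible Navier-Stokes equations in 1D, arXiv:1908.00514 (2019).
\bibitem[Na]{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.
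\bibitem[Zl]{Zl} A. Zlotnik, On weak solutions to the 1D compressible Navier-Stokes equations: a Lipschitz continuous dependence on data in weaker norms and an error of their homogenization, arXiv:2602.03481 (2026).
\end{thebibliography}
\end{document}
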